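\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Kl}{\overline{QK}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\lbar}{\overline{l}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Entropy Inequalities and Second Quantised Kolmogorov Complexity with Constant Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogers, Vedral and Nagarajan showed that linear inequalities pass from second quantised
prefix complexity to von Neumann entropy. We determine when they pass back.
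For the average length of a state in a universal prefix code, which is G\'acs' algorithmic
entropy, a linear inequality with computable coefficients holds up to an additive constant
if and only if it holds for von Neumann entropy. For the complexity defined by halting
machines, the same equivalence holds after a correction for information about the halting
problem, and every non-trivial inequality fails without a correction.
The proof also shows that all Shannon entropy inequalities with computable coefficients hold
for classical prefix complexity up to a constant. This answers a question of
Romashchenko, Shen and Zimand.
\end{abstract}
\maketitle

\section{Introduction}

Entropy measures the information in a source, whereas Kolmogorov complexity measures the
information in one object. The two can be far apart. A pure state of $N$ qubits has no
entropy, but it usually takes about $N$ qubits to describe. It is nevertheless natural to
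ask whether the two measures obey the same laws. For classical strings they obey the same
linear inequalities, provided that a logarithmic error is allowed \cite{hrsv}.

Rogers, Vedral and Nagarajan \cite{rvn} proved one half of a quantum version of this
theorem. They measured a quantum description by its average length, and showed that an
inequality for the resulting prefix complexity $\Kl$ implies the same inequality for von
Neumann entropy. The other half would turn facts about entropy, such as strong
subadditivity, into facts about individual states.

In this paper we prove the other half, with an error that does not grow with the size of the
state. Two quantities which agree classically have to be separated. One is the average length
$\Kl$ of the best halting program. The other is the average length $\Hb$ in a single
universal code. Every entropy inequality with computable coefficients holds for $\Hb$ up to a
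constant. It holds for $\Kl$ up to a constant and a term which measures how much the halting
problem helps in describing the state, and we show that this term cannot be dropped.
As far as we know, the constant error is new even for classical strings, where it was posed as
an open problem \cite{rsz}.

\section{Synopsis}

Section III recalls the classical theory and Section IV reviews the related quantum work.
Section V treats the universal code and contains the central construction, which turns an
entropy inequality into short descriptions. Section VI proves a coding theorem for $\Kl$ and
finds all of its uncorrected linear inequalities. Section VII contains the main theorem
(Theorem \ref{main}), its classical counterpart, and a version for a fixed number of qubits.

\section{Classical Kolmogorov Complexity}

Logarithms are to base two and $l(x)$ is the length of the string $x$. A tuple of strings is
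identified with the single string
\[
(x_1,\ldots,x_n)=1^{l(x_1)}0x_1\cdots 1^{l(x_{n-1})}0x_{n-1}\,x_n .
\]
The number of parties $n$ is fixed throughout, and constants may depend on it. The letter $W$
ranges over the non-empty subsets of $\{1,\ldots,n\}$, and $x_W$ is the subtuple indexed by $W$.
For real $\lambda$ we write $\lambda^{\pm}=\max(\pm\lambda,0)$.

\subsection{Prefix Kolmogorov Complexity}

The prefix complexity $K(x)$ of a finite object $x$ is the length of its shortest program on a
fixed optimal prefix machine. Kraft's inequality gives $\sum_x 2^{-K(x)}\le 1$.
A real function is lower (upper) semicomputable if it can be computably approximated from
below (above). A semimeasure is a non-negative function whose sum is at most $1$.
We use the following theorem of Levin \cite{vitanyi}.

\begin{theorem}[Classical coding theorem]\label{levin}
For every lower semicomputable semimeasure $q$ there is a constant $c$ such that
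$q(x)\le c\,2^{-K(x)}$ for all $x$.
\end{theorem}

\subsection{Inequalities of Shannon Entropy}

Hammer, Romashchenko, Shen and Vereshchagin \cite{hrsv} proved that
$\sum_W\lambda_W H(X_W)\ge 0$ holds for all random variables if and only if
\[
\sum_W\lambda_W K(x_W)\ge -O(\log N)
\]
holds for all strings of length at most $N$. For submodularity and its consequences the error
is known to be $O(1)$. There are other inequalities, however, the first of which was found by
Zhang and Yeung \cite{zy}. Romashchenko, Shen and Zimand \cite[Question 2]{rsz} asked whether
all linear inequalities, or at least the known ones, hold for $K$ with error $O(1)$.

\section{Previous Work}

This section describes the earlier quantum results on which we build.

\subsection{Indeterminate Length Quantum Strings}

Quantum strings are vectors in the Fock space $H^{\oplus}$, which has the classical strings
$\ket{x}$ as an orthonormal basis \cite{sch01,bos02}. The length observable is
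$\Lambda\ket{x}=l(x)\ket{x}$ and the average length of $\ket{\phi}$ is
$\lbar(\phi)=\bra{\phi}\Lambda\ket{\phi}$. Let $H^{\le N}$ be the span of the strings of length
at most $N$, and let $\pi_N$ be its maximally mixed state. The base length of an operator is
the least $N$ such that it is supported on $H^{\le N}$.

Schumacher and Westmoreland \cite{sch01} encode a density operator $\sum_i s_i\ketbra{u_i}$ by
mapping the $\ket{u_i}$ to prefix free strings of lengths $\lceil-\log s_i\rceil$.
M\"uller and Rogers \cite{mr} call a subspace prefix free if each of its vectors, with any
non-empty classical string appended, is orthogonal to the subspace. They proved that the
projector $P$ onto such a subspace obeys the Kraft inequality
\begin{equation}\label{kraft}
\Tr(P\,2^{-\Lambda})\le 1 .
\end{equation}

In this paper a \emph{state} is a density operator of finite base length, and $\psi$ also
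denotes $\ketbra{\psi}$. An operator is \emph{elementary} if it has finite base length and
algebraic entries. An elementary state $\sigma$ is a finite object, so $K(\sigma)$ is defined.
The encoding of tuples embeds each tensor power of $H^\oplus$ isometrically in $H^\oplus$.
Thus an $n$-partite state $\rho$ and its reduced states $\rho^W$ are all states on $H^\oplus$.

\subsection{Second Quantised Kolmogorov Complexity}

Berthiaume, van Dam and Laplante \cite{ber01} measured the complexity of a state by the base
length of a program for the quantum Turing machine of Bernstein and Vazirani \cite{ber97}.
M\"uller \cite{mueller} analysed the halting inputs of these machines and proved invariance.
Rogers, Vedral and Nagarajan \cite{rvn} replaced base length by average length. For a
diagonalised state $\rho=\sum_i p_i\ketbra{\psi_i}$ they set
\begin{equation}\label{expected}
E(\Kl(\rho))=\sum_i p_i\,\Kl(\psi_i).
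\end{equation}
By passing to tensor powers, they showed that if $\sum_W\lambda_W E(\Kl(\rho^W))\ge0$ for all
$\rho$, then $\sum_W\lambda_W S(\rho^W)\ge 0$ for all $\rho$.

\subsection{Quantum Algorithmic Entropy}

G\'acs \cite{gacs} introduced a universal semi-density matrix $\mu$ and the complexity
$\Hb(\psi)=-\bra{\psi}\log\mu\ket{\psi}$, and suggested its linear extension to mixed states.
He proved subadditivity, and compared $\Hb$ with the complexity of \cite{ber01}, both with and
without an oracle. We know of no earlier proof of strong subadditivity for $\Hb$, even with a
logarithmic error. Takisaka \cite{takisaka} discussed the difficulties of universality in
infinite dimensions. We avoid them by taking one of G\'acs' explicit sums as the definition of $\mu$.

Epstein \cite{epstein1,epstein2} studied the different quantity $-\log\Tr\mu\rho$. He also
showed that the gap between a minimum over programs and a sum over programs is controlled by
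information about the halting problem. A similar phenomenon appears in Section VI.

\subsection{Dual Forms of Entropy Inequalities}

Entropy inequalities are related by convex duality to inequalities of Brascamp--Lieb type,
both classically \cite{lccv} and for quantum states \cite{bsw}. Lemma \ref{greedy} below can be
seen as an effective relative of this duality. The extra difficulty is that complexities are
only revealed gradually, and weight given to a description cannot be taken back.

\section{Average Length in a Universal Code}

\subsection{Ideal Length}

It is convenient to ignore the rounding in the code of Schumacher and Westmoreland.

\begin{definition}[Ideal length]
The ideal length of a state $\rho$ with respect to a bounded operator $A\ge0$ is
\[
\cL(\rho,A)=\lim_{\epsilon\downarrow0}\,-\Tr\rho\log(A+\epsilon I)\in(-\infty,\infty].
\]
\end{definition}

If $\psi$ is pure, $\cL(\psi,A)$ is the relative entropy of $\psi$ with respect to $A$.
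For $A\ge 0$ of finite base length we write $S(A)=-\Tr A\log A$, whatever its trace.
The following facts are standard.

\begin{lemma}[Properties of ideal length]\label{ideal}
\ \par
(a) $\cL(\rho,A)$ is affine in $\rho$, and $\cL(\rho,cA)=\cL(\rho,A)-\log c$ for $c>0$.
If $A\le A'$ then $\cL(\rho,A')\le\cL(\rho,A)$.

(b) $\cL(\psi,A)\ge-\log\bra{\psi}A\ket{\psi}$. If $\Tr A\le1$ then
$\cL(\rho,A)\ge S(\rho)=\cL(\rho,\rho)$.

(c) If $A$ has finite base length and $w>0$, then
\[
w\,\cL(\rho,A+w\rho)\le S(A+w\rho)-S(A)+w\log e .
\]

(d) If $A_t$ increases to $A\le I$ in norm and some $\cL(\rho,A_t)$ is finite, then
$\cL(\rho,A_t)$ decreases to $\cL(\rho,A)$.
\end{lemma}
{\bf Proof.}
Part (a) follows from the definition and the operator monotonicity of the logarithm
\cite{bhatia}. The first claim of (b) is Jensen's inequality. The second follows by applying
it to the eigenvectors of $\rho$ and using Gibbs' inequality.

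For (c), put $A'=A+w\rho$. Klein's inequality gives
$\Tr A(\log A-\log A')\ge(\Tr A-\Tr A')\log e=-w\log e$. Therefore
\[
S(A')=-\Tr A\log A'+w\cL(\rho,A')\ge S(A)-w\log e+w\cL(\rho,A').
\]

For (d), use the formula
\[
\cL(\rho,A_t)=\log e\int_0^\infty\Big(\Tr\rho\,(A_t+sI)^{-1}-\frac1{1+s}\Big)ds .
\]
The integrands are non-negative and decrease pointwise to the integrand for $A$, so dominated
convergence applies.
\qed

\subsection{The Universal Code}

\begin{definition}[Algorithmic entropy \cite{gacs}]
With $\sigma$ ranging over the elementary states, let
\[
\mu=\sum_\sigma 2^{-K(\sigma)}\sigma,\qquad \Hb(\rho)=\cL(\rho,\mu).
\]
\end{definition}

This is an average length complexity. Indeed, $\mu$ is injective and $\Tr\mu\le1$, so
$H^\oplus$ has an orthonormal basis of eigenvectors of $\mu$ with eigenvalues $m_i>0$. Let $Q$
be the isometry which maps them to prefix free strings of lengths $\lceil-\log m_i\rceil$.
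Then for every $\psi$,
\[
\Hb(\psi)\le\lbar(Q\ket{\psi})\le\Hb(\psi)+1 .
\]
We do not require $Q$ to be computable. The next lemma adapts results of G\'acs to Fock space.

\begin{lemma}[Properties of algorithmic entropy]\label{basic}
\ \par
(a) $S(\rho)\le\Hb(\rho)\le K(\sigma)+\cL(\rho,\sigma)$ for every elementary state $\sigma$.
In particular, $\Hb(\sigma)\le S(\sigma)+K(\sigma)$.

(b) $\Hb$ is finite, affine and continuous on the states of each $H^{\le N}$.

(c) $\Hb$ is upper semicomputable on the elementary states.

(d) $\Hb(\ketbra{x})=K(x)+O(1)$ for classical strings $x$.
\end{lemma}
{\bf Proof.}
Part (a) follows from Lemma \ref{ideal}, since $\Tr\mu\le 1$ and $\mu\ge2^{-K(\sigma)}\sigma$.
Taking $\sigma=\pi_N$ shows that the compressions of $-\log(\mu+\epsilon I)$ to $H^{\le N}$ are
bounded above. They increase as $\epsilon\downarrow 0$, so they converge to a matrix. This gives (b).

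For (c), let $\mu_t$ be the sum defining $\mu$, formed with only the programs found in $t$ steps
of an enumeration. The $\mu_t$ are elementary and increase to $\mu$ in trace norm. For
elementary $\rho$ one can decide whether $\cL(\rho,\mu_t)$ is finite, and compute it if it is.
It is finite once a program for $\rho$ has been found, so Lemma \ref{ideal}(d) applies.

In (d), the upper bound comes from (a). The lower bound comes from Lemma \ref{ideal}(b) and
Theorem \ref{levin}, because $\bra{x}\mu\ket{x}$ is a lower semicomputable semimeasure.
\qed

\subsection{Greedy Construction of a Code}

To prove an inequality between complexities, we must supply short descriptions for the terms on
its smaller side. We build one operator $B$ and use its reduced operators as the codes.
Whenever a state is found whose descriptions are too long, a little of that state is added to
$B$. The entropy inequality, applied to $B$ itself, shows that the total amount added is bounded.

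\begin{lemma}[Greedy coding]\label{greedy}
Let $\cC$ be a non-empty computably enumerable set of elementary $n$-partite states. Let
$g:\cC\to\mathbb{R}$ be upper semicomputable, and let $b_W\ge0$ be computable and not all zero.
Suppose that for every finite mixture $\bar\rho=\sum_jp_j\rho_j$ of states in $\cC$,
\begin{equation}\label{hyp}
\sum_W b_W S(\bar\rho^{\,W})\le\sum_j p_j\,g(\rho_j).
\end{equation}
Then, uniformly in these data, one can enumerate states $\rho_j\in\cC$ and rationals $w_j>0$
with $\sum_jw_j\le e$ such that the operators $B^W=\sum_jw_j\rho_j^W$ satisfy
\begin{equation}\label{concl}
\sum_W b_W\,\cL(\rho^W,B^W)\le g(\rho)\qquad\text{for all }\rho\in\cC .
\end{equation}
Terms with $b_W=0$ are read as zero.
\end{lemma}
{\bf Proof.}
List the pairs $(\rho,w)$, with $\rho\in\cC$ and $w$ a positive rational, so that each pair
occurs infinitely often. Let $g_s(\rho)\in\mathbb{Q}\cup\{\infty\}$ be computable and decrease
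to $g(\rho)$. Start with $B_0=0$. At stage $s\ge1$, take the $s$th pair $(\rho,w)$ and consider
\[
\gamma_s=\sum_Wb_W\,\cL(\rho^W,B_{s-1}^W+w\rho^W).
\]
This number is finite and computable. Compute a rational $r_s$ with
$\gamma_s-1/s\le r_s\le\gamma_s$. If $g_s(\rho)<r_s$, accept the pair and put
$B_s=B_{s-1}+w\rho$. Otherwise put $B_s=B_{s-1}$.

We first bound the total weight. If $(\rho,w)$ is accepted at stage $s$, then
$g(\rho)<\gamma_s$. By Lemma \ref{ideal}(c),
\[
w\,g(\rho)<\sum_Wb_W\big(S(B_s^W)-S(B_{s-1}^W)+w\log e\big).
\]
Suppose that the pairs $(\rho_j,w_j)$ accepted up to stage $s$ have total weight $\beta>0$, and
put $\bar\rho=B_s/\beta$. Add their inequalities. The right hand sides telescope, and
$S(B_s^W)=\beta S(\bar\rho^{\,W})-\beta\log\beta$. Dividing by $\beta$ gives
\[
\sum_j\frac{w_j}{\beta}\,g(\rho_j)<\sum_Wb_WS(\bar\rho^{\,W})
+\Big(\sum_Wb_W\Big)\log\frac e\beta .
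\]
By Eq.~(\ref{hyp}) the last term is positive, so $\beta<e$. Hence the total weight of all
accepted pairs is at most $e$, and each $B_s^W$ increases in trace norm to $B^W$.

Now suppose that Eq.~(\ref{concl}) fails for some $\rho\in\cC$. By the definition of ideal
length, there is a rational $w>0$ such that
\[
g(\rho)<\gamma:=\sum_Wb_W\,\cL(\rho^W,B^W+wI).
\]
Whenever $(\rho,w)$ is examined we have $B_{s-1}^W+w\rho^W\le B^W+wI$, and so
$r_s\ge\gamma-1/s$. Since $g_s(\rho)$ tends to $g(\rho)$, this pair is accepted at every
sufficiently late occurrence. The total weight is then infinite, which is a contradiction.
\qed

\begin{theorem}[Transfer of inequalities]\label{transfer}
There is a constant $c_0$ with the following property. Let $z$ be a program which enumerates a
set $\cC$ of elementary $n$-partite states and computes real numbers $\lambda_W$ and $r$.
Suppose that $\sum_W\lambda_WS(\rho^W)\ge r$ on the convex hull of $\cC$. Then for all $\rho\in\cC$,
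\[
\sum_W\lambda_W\Hb(\rho^W)\ge r-(K(z)+c_0)\sum_W\lambda_W^- .
\]
\end{theorem}
{\bf Proof.}
If no $\lambda_W$ is negative, the result follows from $\Hb\ge S$. Otherwise put
\[
b_W=\lambda_W^-,\qquad g(\rho)=\sum_W\lambda_W^+\Hb(\rho^W)-r .
\]
By Lemma \ref{basic}, $g$ is upper semicomputable and affine. For a mixture
$\bar\rho=\sum_jp_j\rho_j$ of states in $\cC$,
\[
\sum_jp_jg(\rho_j)=g(\bar\rho)\ge\sum_W\lambda_W^+S(\bar\rho^{\,W})-r
\ge\sum_Wb_WS(\bar\rho^{\,W}).
\]
Thus Lemma \ref{greedy} applies. From the pairs which it enumerates, define
\[
q_z(\sigma)=\frac1{3\cdot2^n}\sum_W\ \sum_{j:\,\rho_j^W=\sigma}w_j .
\]
The construction can be run on an arbitrary string $z$, if we stop it before the total weight
exceeds $3$. This does not affect the programs which satisfy the hypothesis. It follows that
$\sum_z2^{-K(z)}q_z$ is a lower semicomputable semimeasure. By Theorem \ref{levin}, for some
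$c_0$ independent of $z$,
\[
B^W\le3\cdot2^n\sum_\sigma q_z(\sigma)\,\sigma\le2^{K(z)+c_0}\mu .
\]
Hence $\cL(\rho^W,B^W)\ge\Hb(\rho^W)-K(z)-c_0$. Substituting this in Eq.~(\ref{concl}) gives the result.
\qed

\section{Prefix Complexity}

We now turn to descriptions which are decoded by halting machines. The machine model is only
outlined in \cite{rvn}, so we state our conventions. Machines have algebraic transition
amplitudes, and can apply the Hadamard, $\pi/8$ and controlled-not gates. These gates implement
reversible classical circuits exactly and approximate every unitary up to a phase \cite{nc}.
Halting has its usual meaning \cite{ber97,mueller}: a machine halts at time $t$ if its control
is in the final state with probability one at time $t$, and with probability zero earlier.

\begin{definition}[Second quantised prefix complexity]
A quantum Turing machine $T$ is a prefix machine if its halting inputs span a prefix free
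subspace and are read completely, so that inputs which halt at time $t$ lie in $H^{\le t}$. Let
\[
\Kl_T(\psi)=\inf_{T\ket{\phi}=\ket{\psi}}\lbar(\phi).
\]
We put $\Kl=\Kl_U$, where $U$ is a prefix machine such that $\Kl_U\le\Kl_T+c_T$ for every
prefix machine $T$.
\end{definition}

The existence of $U$ is shown in the next proof. If a state has several diagonalisations,
any one of them may be used in Eq.~(\ref{expected}).

\subsection{A Coding Theorem}

The quantity $\Hb$ uses the sum of the operators $2^{-K(\sigma)}\sigma$. It turns out that
$\Kl$ uses the best single term of this sum.

\begin{theorem}[Coding theorem for $\Kl$]\label{coding}
With $\sigma$ ranging over the elementary states,
\[
\Kl(\psi)=\min_\sigma\big(K(\sigma)+\cL(\psi,\sigma)\big)+O(1).
\]
\end{theorem}
{\bf Proof.}
We prove the lower bound for every prefix machine $T$ and the upper bound for one prefix
machine $T_0$. In particular, $T_0$ can serve as $U$.

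($\ge$) The inputs which halt at time $t$ form a subspace $\cP_t$ of $H^{\le t}$. It is defined
by finitely many linear equations with algebraic coefficients, so its projector $P_t$ is
elementary and computable from $t$. For $t<t'$, the spaces $\cP_t$ and $\cP_{t'}$ evolve to
orthogonal spaces at time $t$, and so they are orthogonal \cite{mueller}. Put
\[
A_t=P_t2^{-\Lambda}P_t,\qquad a_t=\Tr A_t .
\]
By Eq.~(\ref{kraft}), $\sum_ta_t\le1$. Let $\Phi_t$ be the channel which runs $T$ for $t$ steps
and reads the output. When $a_t>0$, the state $\sigma_t=\Phi_t(A_t)/a_t$ is elementary and
computable from $t$. Theorem \ref{levin} gives $K(\sigma_t)\le-\log a_t+c_T$.

Suppose that $\ket{\phi}\in\cP_t$ has output $\ket{\psi}$. The logarithm is operator concave, so
$P_t(\log 2^{-\Lambda})P_t\le\log A_t$ on $\cP_t$ \cite{bhatia}. Also, channels do not increase
relative entropy \cite{lindblad}. Therefore
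\[
\lbar(\phi)\ge\cL(\phi,A_t)\ge\cL(\psi,a_t\sigma_t)\ge K(\sigma_t)+\cL(\psi,\sigma_t)-c_T .
\]

($\le$) The machine $T_0$ first reads a classical prefix program $p$ for an elementary state
$\sigma$. It finds $q\ge1$ such that $\sigma$ is supported on the span of the first $2^q$
strings. We identify this span with the space of $q$ qubits. The machine diagonalises
\[
\sigma'=\tfrac12(\sigma+2^{-q}I)=\sum_is_i\ketbra{u_i}
\]
and computes a prefix code $\{c_i\}$ with $l(c_i)=\lceil-\log s_i\rceil\le q+1$. It then finds
a circuit $G$ which, up to a phase, is within $1/(2q+2)$ in operator norm of
$G_0=\sum_i\ket{u_i}\bra{i}$.

Next $T_0$ checks that the rest of its input is a code word, and runs forever if it is not.
It replaces $\ket{c_i}$ by $\ket{i}$, applies $G$, and converts the $q$ qubits to the
corresponding string. The two conversions are injective, so they and the check can be performed
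reversibly with their workspace erased. We perform these steps by a circuit which depends only
on $p$. The running time and the discarded data then depend only on $p$, and superpositions of
code words are preserved. All halting inputs lie in the span of the prefix free set of strings
$pc_i$, so $T_0$ is a prefix machine.

Let $l(p)=K(\sigma)$ and $\cL(\psi,\sigma)<\infty$. Then $\ket{\psi}$ lies in the support of
$\sigma$, and the input
\[
\ket{\phi}=\sum_i\bra{i}G^\dagger\ket{\psi}\,\ket{pc_i}
\]
has output exactly $\ket{\psi}$. Let $M=\sum_il(c_i)\ketbra{i}$. Since $\|M\|\le q+1$, we have
$\|GMG^\dagger-G_0MG_0^\dagger\|\le1$. Hence
\[
\lbar(\phi)=K(\sigma)+\bra{\psi}GMG^\dagger\ket{\psi}
\le K(\sigma)+\cL(\psi,\sigma')+2\le K(\sigma)+\cL(\psi,\sigma)+3 .
\]
\qed

\subsection{Relationship of Prefix Complexity to Algorithmic Entropy}

Let $K'(\sigma|N)$ be prefix complexity given the integer $N$ and an oracle for the halting
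problem. Giving the same help to the classical part of the description in Theorem \ref{coding}
leads to the following definition.

\begin{definition}[Halting information]
Let $\Kl'(\psi|N)=\min_\sigma\big(K'(\sigma|N)+\cL(\psi,\sigma)\big)$. The halting information
of a diagonalised state $\rho=\sum_ip_i\ketbra{\psi_i}$ of base length $N$ is
\[
J(\rho)=\sum_ip_i\big(\Kl(\psi_i)-\Kl'(\psi_i|N)\big).
\]
\end{definition}

The next lemma is an average length version of G\'acs' comparison in \cite{gacs}.

\begin{lemma}[Relationship of $\Kl$ and $\Hb$]\label{sandwich}
There is a constant $c$ such that for every state $\rho$,
\[
S(\rho)\le E(\Kl(\rho))-J(\rho)\le\Hb(\rho)+c,\qquad \Hb(\rho)\le E(\Kl(\rho))+c .
\]
\end{lemma}
{\bf Proof.}
The last inequality follows by averaging Theorem \ref{coding} and Lemma \ref{basic}(a) over the
eigenvectors of $\rho$. For the others, note that
$E(\Kl(\rho))-J(\rho)=\sum_ip_i\Kl'(\psi_i|N)$. This is at least $\cL(\rho,\mu')$, where
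$\mu'=\sum_\sigma2^{-K'(\sigma|N)}\sigma$. As $\Tr\mu'\le1$, it is at least $S(\rho)$.

Let $D=\dim H^{\le N}$ and let $\mu_t$ be as in the proof of Lemma \ref{basic}. The function
$f_t=\cL(\cdot,\mu_t)-\Hb(\cdot)$ is non-negative and affine, and $f_t(\pi_N)\to0$. The oracle
computes $\Hb(\pi_N)$ to any precision, so given $N$ it can find $t$ with $f_t(\pi_N)<1/D$.
Every unit vector $\ket{\psi}$ in $H^{\le N}$ occurs with weight $1/D$ in a decomposition of
$\pi_N$, and hence $f_t(\psi)<1$. The choice $\sigma=\mu_t/\Tr\mu_t$ now gives
$\Kl'(\psi|N)\le\Hb(\psi)+O(1)$. Averaging completes the proof.
\qed

\subsection{Inequalities without a Correction}

All parts of a superposition have to halt together. If one part takes a very long time to
compute, the other parts must know how long to wait. This is enough to destroy every
non-trivial inequality, including subadditivity. The slow string in the proof is obtained by
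the method used for non-stochastic strings \cite{shen83}.

\begin{theorem}[Uncorrected inequalities are trivial]\label{trivial}
Let the $\lambda_W$ be real, with $\lambda_V<0$ for some $V$. Then for all large $k$ there is an
$n$-partite state $\rho$ of base length $O(k)$, such that each $\rho^W$ has distinct non-zero
eigenvalues and
\[
\sum_W\lambda_WE(\Kl(\rho^W))\le-\tfrac12|\lambda_V|\,k+O(\log k).
\]
The implied constants depend on the $\lambda_W$.
\end{theorem}
{\bf Proof.}
Fix an integer $d\ge3$ with $(3n/d)\sum_W\lambda_W^+\le|\lambda_V|/2$, and let $\epsilon=1/(9d^2)$.
We first construct a state $\omega$ on $(\mathbb{C}^d)^{\otimes n}$, independent of $k$, with
three properties.
\begin{enumerate}
\item[(i)] Each $\omega^W$ has distinct eigenvalues, all at most $2d^{-|W|}$.
\item[(ii)] In each eigenvector of $\omega^V$, the first party of $V$ is found in the basis
state $\ket{d}$ with probability at least $1/(2d)$.
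\item[(iii)] For $W\ne V$, the eigenvectors of $\omega^W$ can be matched one to one with the
standard basis vectors so that each squared overlap is at least $1-\epsilon$.
\end{enumerate}
Choose real traceless diagonal $d\times d$ matrices $D_1,\ldots,D_n$ such that every
$\bigotimes_{i\in W}D_i$ has distinct diagonal entries. A generic choice works. Indeed, for
$d\ge3$ the entries of a traceless diagonal matrix are pairwise non-proportional linear forms,
so different entries of the product are different polynomials. Let $F$ be the Fourier transform
on $\mathbb{C}^d$. Put $Z_V=\bigotimes_{i\in V}FD_iF^\dagger$, and
$Z_W=\bigotimes_{i\in W}D_i$ for $W\ne V$. For small $\theta>0$,
\[
\omega=d^{-n}\Big(I+\sum_W\theta^{\,n+1-|W|}Z_W\otimes I\Big)
\]
is a density operator. Tracing out any party of $W$ annihilates $Z_W$, so
\[
\omega^W=d^{-|W|}\big(I+\theta^{\,n+1-|W|}(Z_W+O(\theta))\big).
\]
Since $Z_W$ has simple spectrum, so has $\omega^W$ for small $\theta$, and its eigenprojectors
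tend to those of $Z_W$. All entries of $F$ have squared modulus $1/d$. Thus (i)--(iii) hold for
a small enough $\theta$, which we fix.

Next we construct the slow string. Let $m=(2d+1)k$. For a string $x$ of length $m$, let $\Pi_x$
project onto the $|V|$-tuples whose first entry is $x$. These projectors are mutually
orthogonal. Let $R$ be the sum of the elementary states with $K(\sigma)\le k$. There are at
most $2^k$ of them, so there is a first $x$ with
\[
\Tr\Pi_xR\le2^{k-m}=2^{-2dk}.
\]
Given $k$ and the number of these states, one can enumerate them all and find $x$. Hence
$K(x)\le k+O(\log k)$.

Embed each copy of $\mathbb{C}^d$ in $H^\oplus$ by sending $\ket{d}$ to $\ket{x}$ and the other
basis vectors to $d-1$ fixed strings. Let $\rho$ be the image of $\omega$. Its base length, and
that of each $\rho^W$, is at most $N=3nm\le9ndk$.

Let $\psi$ be an eigenvector in the support of $\rho^V$, and let $K(\sigma)\le k$. Apply the
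monotonicity of relative entropy to the measurement $\{\Pi_x,I-\Pi_x\}$. By (ii),
\[
\cL(\psi,\sigma)\ge-\bra{\psi}\Pi_x\ket{\psi}\log\Tr\Pi_x\sigma-1\ge k-1 .
\]
Thus $K(\sigma)+\cL(\psi,\sigma)\ge k-1$ for every elementary $\sigma$, and Theorem \ref{coding} gives
\begin{equation}\label{big}
E(\Kl(\rho^V))\ge k-O(1).
\end{equation}

Now let $W\ne V$, and let $\psi$ be an eigenvector of $\rho^W$ which (iii) matches with the
tuple $y$. Taking $\sigma=\frac12(\ketbra{y}+\pi_N)$ in Theorem \ref{coding} gives
\[
\Kl(\psi)\le K(y)+\epsilon N+O(\log k)\le K(y)+nk/d+O(\log k).
\]
If $y$ does not contain $x$, then $K(y)=O(1)$. Otherwise $K(y)\le k+O(\log k)$. At most
$|W|d^{|W|-1}$ tuples contain $x$, so by (i) their eigenvalues sum to at most $2n/d$. Hence
\begin{equation}\label{small}
0\le E(\Kl(\rho^W))\le3nk/d+O(\log k).
\end{equation}
The result follows from Eqs.~(\ref{big}) and (\ref{small}) and the choice of $d$.
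\qed

With the usual halting convention, therefore, the hypothesis of the theorem in \cite{rvn} is met
only when every $\lambda_W$ is non-negative. Allowing an error which is sublinear in the base
length does not change this.

\section{Inequalities of Von Neumann Entropy}

We can now replace that hypothesis by conditions which are both necessary and sufficient.

\begin{theorem}[Equivalence of inequalities]\label{main}
Let the $\lambda_W$ be computable real numbers. The following are equivalent.

(1) For all $n$-partite states $\rho$,
\[
\sum_W\lambda_WS(\rho^W)\ge0 .
\]

(2) There is a constant $c$ such that for all $n$-partite states $\rho$,
\[
\sum_W\lambda_W\Hb(\rho^W)\ge-c .
\]

(3) There is a constant $c$ such that for all $n$-partite states $\rho$,
\[
\sum_W\lambda_WE(\Kl(\rho^W))\ge-c-\sum_W\lambda_W^-J(\rho^W).
\]
The equivalence remains true if $c$ is replaced by $o(N)$, where $N$ is the base length of $\rho$.
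\end{theorem}
{\bf Proof.}
($1\Rightarrow2$) Apply Theorem \ref{transfer} with $r=0$ and with $\cC$ the set of all
elementary $n$-partite states. These are dense among the $n$-partite states of each
$H^{\le N}$, so Lemma \ref{basic}(b) extends the inequality to all states with the same constant.

($2\Rightarrow3$) By Lemma \ref{sandwich},
\[
\sum_W\lambda_W^+E(\Kl(\rho^W))-\sum_W\lambda_W^-\big(E(\Kl(\rho^W))-J(\rho^W)\big)
\ge\sum_W\lambda_W\Hb(\rho^W)-O(1).
\]

($3\Rightarrow1$) We use the tensor power argument of \cite{hrsv,rvn}. Entropy is continuous
and invariant under local isometries, so we may assume that $\rho$ is elementary and that each
party holds a fixed positive number of qubits. Let $\tau$ be $\rho^{\otimes m}$, with each party
holding its $m$ copies. Its base length is of order $m$, and $K(\tau^W)=O(\log m)$.
Take $\sigma=\tau^W$ in Theorem \ref{coding} and average over the eigenvectors of $\tau^W$. This gives
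\[
E(\Kl(\tau^W))\le mS(\rho^W)+O(\log m).
\]
Lemma \ref{sandwich} then gives $E(\Kl(\tau^W))=mS(\rho^W)+O(\log m)$ and $J(\tau^W)=O(\log m)$.
Apply (3) to $\tau$, divide by $m$ and let $m\to\infty$. An error $o(N)$ also vanishes in this limit.
\qed

Lemma \ref{sandwich} shows that $J$ is bounded below, so the theorem of \cite{rvn} is a special
case of ($3\Rightarrow1$). In the other direction, the theorem of Lieb and Ruskai \cite{lr}
gives the following.

\begin{corollary}[Strong subadditivity]
There is a constant $c$ such that for all tripartite states $\rho$,
\[
\Hb(\rho^{123})+\Hb(\rho^{2})\le\Hb(\rho^{12})+\Hb(\rho^{23})+c .
\]
\end{corollary}

The state $\rho$ need not be computable, and $c$ does not depend on its dimension.

\subsection{Classical Strings}

\begin{theorem}[Classical inequalities with constant precision]\label{classical}
Let the $\lambda_W$ be computable, and suppose that $\sum_W\lambda_WH(X_W)\ge0$ for all random
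variables $X_1,\ldots,X_n$ with finitely many values. Then there is a constant $c$ such that
for all strings $x_1,\ldots,x_n$,
\[
\sum_W\lambda_WK(x_W)\ge-c .
\]
\end{theorem}
{\bf Proof.}
Let $\cC$ consist of the states $\ketbra{x}$, where $x$ is an $n$-tuple of strings. Its convex
hull consists of diagonal states, for which $S(\rho^W)$ is the Shannon entropy of a marginal
distribution. Apply Theorem \ref{transfer} with $r=0$, followed by Lemma \ref{basic}(d).
\qed

This answers Question 2 of \cite{rsz} positively for all computable coefficients. It covers the
inequality of Zhang and Yeung and every other inequality with rational coefficients. Rational
inequalities determine all the others, because rounding the coefficients upwards preserves an
entropy inequality.

\subsection{A Fixed Number of Qubits}

Some constraints on entropy are non-linear, or depend on the dimension. These also transfer if
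a logarithmic error is allowed.

\begin{theorem}[Entropy vectors and complexity vectors]\label{vectors}
Let each party hold $N\ge2$ qubits. For every state $\rho$ of this system there is a state
$\tau$ of the same system such that
\[
\Hb(\rho^W)=S(\tau^W)+O(\log N)\qquad\text{for all }W.
\]
Conversely, for every $\tau$ there is such a $\rho$.
\end{theorem}
{\bf Proof.}
Let $\Sigma$ be the compact set of vectors $(S(\tau^W))_W$, and let $h=(\Hb(\rho^W))_W$. All
their coordinates are $O(N)$, by Lemma \ref{basic}(a). Take any real $\lambda$ with
$\max_W|\lambda_W|\le1$, and round its coordinates to multiples of $1/N$. This changes its inner
products with $h$ and with the points of $\Sigma$ by $O(1)$. Let $r$ be the minimum of the
rounded form on $\Sigma$, rounded down to an integer. The rounded form, $r$ and $N$ can be
specified by $O(\log N)$ bits. Theorem \ref{transfer}, applied to the elementary states of this
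system and extended by continuity, gives
\[
\lambda\cdot h\ge\min_{s\in\Sigma}\lambda\cdot s-O(\log N)
\]
uniformly in $\lambda$. By the separating hyperplane theorem, $h$ is within $O(\log N)$ of a
point in the convex hull of $\Sigma$. By Carath\'eodory's theorem, this point is an average of the
entropy vectors of at most $2^n$ states. Let $\tau$ be the corresponding mixture. The entropy of
a mixture of $2^n$ states differs from their average entropy by at most $n$ \cite{nc}, so $\tau$
is as required.

Conversely, round the entropy vector of $\tau$ to the nearest integer vector $v$. Search for an
elementary state $\rho$ whose entropies all differ from those in $v$ by less than $1$. The search
succeeds by continuity and depends only on $N$ and $v$. Therefore $K(\rho^W)=O(\log N)$, and
Lemma \ref{basic}(a) gives $\Hb(\rho^W)=S(\rho^W)+O(\log N)$.
\qed

In particular, an entropy inequality with arbitrary real coefficients holds for $\Hb$ on these
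systems with error $O(\log N)$.

\section{Conclusions}

Von Neumann entropy and the average length in a universal prefix code obey the same linear
inequalities with computable coefficients, up to an additive constant. The same is true of
Shannon entropy and classical prefix complexity. Second quantised prefix complexity obeys these
inequalities once halting information is accounted for, and otherwise obeys only trivial ones.
Our results on $\Kl$ use the standard convention that a machine halts at a definite time, while
those on $\Hb$ and $K$ do not depend on any model of quantum computation. We do not know whether
the error can be made constant for non-computable coefficients.

\end{document}
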